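\documentclass[a4paper,12pt,nosumlimits]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\title[Classical parameters for noncommutative instantons]
{Classical parameters for noncommutative instantons: \\[6pt]
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\textup{M}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\D}{\textup{d}}
\newcommand{\id}{\textup{id}}
\newcommand{\ii}{\mathrm{i}}
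\newcommand{\n}{\nabla}
\newcommand{\pp}{{\sf p}}
\newcommand{\qp}{{\sf q}}
\newcommand{\sfu}{{\sf u}}
\newcommand{\sfh}{{\sf h}}
\newcommand{\wt}{\widetilde}
\newcommand{\utimes}{\,\underline{\otimes}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Brain and Landi assert that the noncommutativity of their parameter
spaces for instantons on $S^4_\theta$ can be gauged away. We prove a
corrected form of this theorem for all charges at once, using only
$\ZZ^2$-graded algebras and an identity for $2\times2$ matrices. The
correction is that the classical parameters must be combined with the
sphere by the braided tensor product. A counterexample in charge one
shows that the assertion is false for the ordinary tensor product.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns noncommutative families of instantons on the
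Connes--Landi sphere $S^4_\theta$ \cite{cl}, and the theorem of Brain
and Landi \cite{bl} that their parameter spaces become classical in a
suitable gauge. We give a short proof of a corrected form of the
theorem, and we show that the correction cannot be omitted.

The basic instanton on $S^4_\theta$ was found in \cite{lvs}.
Noncommutative families followed, in charge one in \cite{lprs} and in
every charge in \cite{bl0}. In \cite{bl} such families are
parameterised by cross products $R_\theta\rtimes H$, where $R_\theta$
is the twist of a classical parameter algebra $R$ and $H=\A(\TT^2)$.
The theorem there concerns certain coactions $\delta_u$ of $H$ and makes
three assertions: the coactions are gauge transformations; the family
descends to each algebra of coinvariants, with equivalent results; and
for suitable $u$ that algebra is commutative. The argument goes through
braided Hopf algebras, cobosonisation, Hopf--Galois descent and
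computations with generators. The same strategy is applied to
noncommutative planes in \cite{bvs} and to $C^*$-algebras in \cite{br}.

The third assertion is true. The first two hold only if the torus is
allowed to rotate the sphere along with the parameters. The descended
family then lives on the \emph{braided} tensor product of the
coinvariants with the sphere algebra, whereas
\cite[Defs.~6.1--6.4]{bl} ask for the ordinary one. With this single
change we prove all three assertions, for every $\theta$, every charge
and every $u$. We do not prove the literal statement, because it is
false: for irrational $\theta$, the charge one family is not gauge
equivalent to any ordinary family with commutative parameters. This
does not conflict with \cite{blvs}, which studies the classical moduli
space of individual instantons.

Our proof consists of counting degrees. The choice of $u$ is the choice
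of an integer $2\times2$ matrix $L$, and the coinvariants are the twist
of $R$ with deformation parameter $(1-\tr L)\theta$. When $\tr L=1$ they
are $R$ itself. After conjugation by a diagonal unitary, the projection
defining the family has coinvariant entries, so no descent theory is
needed. The families and the coactions are those of \cite{bl}, and our
maps $\phi$ and $\beta_L$ extend the map $\beta$ of
\cite[Lem.~8.8]{bl}, an instance of Majid's bosonisation \cite{ma}.
Realising a twist as a fixed subalgebra of a cross product is
Kasprzak's idea \cite{ka}, applied to instantons in \cite{br}. The
cancellation of phases in invariant tensors is familiar from the
splitting homomorphism of \cite{cdv}.

The paper is organised as follows. In \S\ref{se:prelim} we compute the
coinvariants, and in \S\ref{se:fam} we obtain the noncommutative
families from classical ones. The main theorem is proved in
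\S\ref{se:main}. It is applied to charge one in \S\ref{se:one}, where
the $\Sp(2)$ parameters are also removed, and to arbitrary charge in
\S\ref{se:higher}. The counterexample occupies the appendix, on which
nothing else depends. No result of \cite{bl} is used.

\section{Preliminaries on Graded Algebras and their Twists}
\label{se:prelim}

We first translate the Hopf algebraic constructions into gradings.

\subsection{Twists and cross products}
Algebras are complex and unital. The Hopf algebra $H=\A(\TT^2)$ has a
basis of group-like unitaries $t^g$, $g\in\ZZ^2$, so a coaction of $H$
is a $\ZZ^2$-grading. The word `degree' always refers to such a
grading. We write $|a|$ for the degree of $a$, require $|a^*|=-|a|$,
and state formul{\ae} on homogeneous elements. Put
$$
F(p,q):=\exp\big(\tfrac12\ii\pi\theta\,(p_1q_2-p_2q_1)\big),\qquad
p,q\in\ZZ^2 .
$$
This is an alternating bicharacter, and for $L\in\M_2(\ZZ)$ it obeys
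\begin{equation}\label{trace}
F(Lp,q)\,F(p,Lq)=F(p,q)^{\tr L},
\end{equation}
since $\det(Lp,q)+\det(p,Lq)=(\tr L)\det(p,q)$.

The twist $R_\theta$ of a graded $*$-algebra $R$ has the same
involution and the product $a\cdot b=F(|a|,|b|)\,ab$. The cross product
$B:=R_\theta\rtimes H$ is the vector space $R\otimes H$ with
\begin{equation}\label{cross}
(at^g)(bt^h)=F(|a|+2g,|b|)\,(ab)t^{g+h},\qquad
(at^g)^*=F(g,|a|)^2\,a^*t^{-g}.
\end{equation}

\subsection{The algebras of coinvariants}
Let $e_1=-e_2=(1,0)$, $e_3=-e_4=(0,1)$ and $\tau_j=t^{e_j}$. The
coactions $\delta_u$ of \cite[\S7.2, \S8.3]{bl} are labelled by
unitaries $u_j\in H$ with $u_2=u_1^*$ and $u_4=u_3^*$. Unitaries of $H$
are multiples of monomials and the counit axiom removes the scalars, so
we may write $u_j=t^{Le_j}$ with $L\in\M_2(\ZZ)$. The coaction is then
$$
\delta_L(at^g)=t^{g+L|a|}\otimes at^g .
$$
We denote its algebra of coinvariants by $C_L\subset B$.

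\begin{prop}\label{pr:coinv}
The formula $\iota_L(a):=F(|a|,L|a|)\,at^{-L|a|}$ defines a
$*$-isomorphism $R_{(1-\tr L)\theta}\to C_L$. In particular
$C_L\simeq R$ if $\tr L=1$.
\end{prop}

\begin{proof}
The element $at^g$ is coinvariant when $g=-L|a|$, so $\iota_L$ is a
linear bijection onto $C_L$. With $p=|a|$ and $q=|b|$,
Eqs.~\eqref{cross} and \eqref{trace} give
$$
\iota_L(a)\iota_L(b)=\frac{F(p,q)}{F(Lp,q)F(p,Lq)}\,\iota_L(ab)
=F(p,q)^{1-\tr L}\,\iota_L(ab),
$$
and $\iota_L(a)^*=F(p,Lp)\,a^*t^{Lp}=\iota_L(a^*)$.
\end{proof}

\section{Noncommutative Families of Instantons}\label{se:fam}

Here we define families and show that a torus-invariant classical
family gives a noncommutative one.

\subsection{Families and gauge equivalence}
Let $z_1,\dots,z_4$ be the coordinates on $S^7\subset\C^4$, with
$|z_j|=e_j$, and put
$$
\sfu:=\begin{pmatrix}z_1&z_2&z_3&z_4\\-z_2^*&z_1^*&-z_4^*&z_3^*
\end{pmatrix}^{\textrm t},\qquad \qp:=\sfu\sfu^*,\qquad \pp:=1-\qp .
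$$
The entries of $\qp$ generate $\A(S^4)$. Let $\Omega$ be the algebra of
polynomial forms on $S^4$. We orient the sphere so that the curvature
$\pp(\D\pp)^2$ of the basic instanton is anti-self-dual \cite{at}. Both
$\D$ and the Hodge operator $\star$ preserve degrees, and the calculus
on $S^4_\theta$ is the twist $\Omega_\theta$ with the same $\D$ and
$\star$.

For a graded $*$-algebra $C$, the braided tensor product
$C\utimes\Omega_\theta$ is the vector space $C\otimes\Omega_\theta$,
with its two factors as $*$-subalgebras and with the relations
\begin{equation}\label{braid}
\omega\,c=F(|\omega|,|c|)^2\,c\,\omega .
\end{equation}
This is the tensor product of the braided category used in \cite{bl}.
In both tensor products, $\D$ and $\star$ act on the second factor.

\begin{defn}
An \emph{ordinary} (respectively \emph{braided}) \emph{family}
parameterised by $C$ is given by an idempotent matrix $P$ of zero-forms
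in $C\otimes\Omega_\theta$ (respectively $C\utimes\Omega_\theta$) and an
invertible self-adjoint matrix $\sfh$ over $C$ with $\sfh P=P^*\sfh$.
These define a projective module, the image of $P$, with Hermitian
structure $\xi^*\sfh\,\eta$ and compatible connection $\n=P\circ\D$. It
is a \emph{family of instantons} if $\star P(\D P)^2=-P(\D P)^2$.
\end{defn}

We take $\sfh=1$ unless stated otherwise. A \emph{gauge equivalence} is
an isometric module isomorphism which intertwines the connections. For
instance, an invertible matrix $U$ over $C$ has $\D U=0$, and so gives
a gauge equivalence between $(P,\sfh)$ and $(U^{-1}PU,U^*\sfh U)$.

\subsection{Quantising a classical family}\label{se:quant}
Let $R$ be a commutative graded $*$-algebra, let $B=R_\theta\rtimes H$,
and give $\Lambda:=R\otimes\Omega$ the total grading.

\begin{lem}\label{le:phi}
There is a $*$-algebra map, commuting with $\D$ and $\star$,
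$$
\phi:\Lambda_\theta\to B\otimes\Omega_\theta,\qquad
\phi(a\otimes\omega):=F(|\omega|,|a|)\,at^{|\omega|}\otimes\omega .
$$
\end{lem}

\begin{proof}
Let $a,\omega,b,\eta$ have degrees $p,q,p',q'$. Both
$\phi(a\otimes\omega)\phi(b\otimes\eta)$ and
$\phi\big((a\otimes\omega)\cdot(b\otimes\eta)\big)$ are equal to
$$
F(q,p)F(q',p')\,F(p,p')F(q,p')^2F(q,q')\;(ab)t^{q+q'}\otimes\omega\eta .
$$
Both $\phi(a\otimes\omega)^*$ and $\phi(a^*\otimes\omega^*)$ are equal
to $F(q,p)\,a^*t^{-q}\otimes\omega^*$. Finally, $\D$ and $\star$
preserve degrees.
\end{proof}

As in \cite{bl}, the projections involve the inverse of a self-adjoint
function $D\in\Lambda$ of degree zero. To adjoin it, note that
\begin{equation}\label{dec}
B\otimes\Omega_\theta=\bigoplus_g\phi(\Lambda)\,t^g,\qquad
t^g\phi(\xi)t^{-g}=\phi(\gamma_g\xi),
\end{equation}
where $\gamma_g(a\otimes\omega):=F(g,|a|)^2a\otimes\omega$. Thus
$B\otimes\Omega_\theta$ is the cross product
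$\Lambda_\theta\rtimes_\gamma\ZZ^2$, and inverting $\phi(D)$ amounts to
localising $\Lambda$ at the central elements $\gamma_g(D)$. We do this
without changing notation. The total grading, the $\gamma_g$, $\D$ and
$\star$ all extend to the localisation, so Lemma~\ref{le:phi} and
Eq.~\eqref{dec} remain valid.

Say that a matrix $X$ over $\Lambda$ has \emph{weights} $(w,w')$ if
$|X_{il}|=w_i-w'_l$, and in that case put
$$
\wt X_{il}:=F(w_i,w'_l)^{-1}\phi(X_{il}).
$$
Since $F(w_i-w'_l,w'_l-w''_n)=F(w_i,w'_l)F(w'_l,w''_n)F(w_i,w''_n)^{-1}$,
we have
\begin{equation}\label{tilde}
\wt{XY}=\wt X\,\wt Y,\qquad \wt{X^*}=\wt X^*,\qquad
\wt{\D X}=\D\wt X,\qquad \wt{\star X}=\star\wt X
\end{equation}
whenever the weights match. Call a classical family of instantons
$(P,\sfh)$ over $\Lambda$ \emph{invariant} if $P$ and $\sfh$ have
weights $(w,w)$ for some $w$. By Eq.~\eqref{tilde},
$(\wt P,\wt\sfh)$ is then an ordinary family of instantons $\wt\n$ on
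$S^4_\theta$, parameterised by $B$.

\subsection{The ADHM families}\label{se:adhm}
We recall the classical construction \cite{adhm,at}. Let
$M=(M^1\,M^2\,M^3\,M^4)$ be a $(2k+2)\times4k$ matrix over $R$, with
row weights $w$ and with column weight $e_j$ on the block $M^j$.
Suppose that $V:=M(\sfu\otimes1_k)$ obeys
\begin{equation}\label{monad}
V^*V=1_2\otimes\rho^2
\end{equation}
for a $k\times k$ matrix $\rho^2$. Its entries lie in $\Lambda$ and
have degree zero, because
$\rho^2=\frac12\sum_{j,l}M^{j*}M^l\qp_{lj}$. Take $D=\det\rho^2$ and
$$
P:=1-V(V^*V)^{-1}V^*=1-M(\qp\otimes\rho^{-2})M^* ,
$$
a projection with weights $(w,w)$. From $PV=0$ and
$\D\sfu=\pp\,\D\sfu+\sfu\,(\sfu^*\D\sfu)$ we get
$P\,\D V=PM(\pp\,\D\sfu\otimes1_k)$. Hence
$$
P(\D P)^2=P\,\D V\,(V^*V)^{-1}\D V^*P
=PM\big(\pp(\D\pp)^2\otimes\rho^{-2}\big)M^*P ,
$$
which is anti-self-dual. So $P$ is an invariant family of instantons.

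The matrices $W=M(\qp\otimes1_k)$ and $W'=(\qp\otimes\rho^{-2})M^*$
obey $WW'=1-P$ and $W'W=\qp\otimes1_k$. By Eq.~\eqref{tilde},
$1-\wt P$ is therefore equivalent in K-theory to $k$ copies of
$\wt\qp$. The latter is the conjugate by $\diag(\tau_j)$ of the basic
projection $\big(F(e_j,e_l)^{-1}\qp_{jl}\big)$ of $S^4_\theta$. Thus
$\wt\n$ has rank two and $k$ times the charge of the basic instanton.

Eq.~\eqref{tilde} holds equally with $S^7$ in place of $S^4$. It gives
$\wt P=1-\wt V(\wt V^*\wt V)^{-1}\wt V^*$, where $\wt V$ consists of
the two blocks
\begin{equation}\label{V}
\sum_j\widehat M^j\tau_j\otimes\sfu_{jc}\quad(c=1,2),\qquad
\widehat M^j_{il}:=F(w_i,e_j)^{-1}M^j_{il}.
\end{equation}
This is the form in which the families are defined in
\cite[\S5.3, \S8.2]{bl}, with the radius of the sphere set equal to one.

\section{Removing the Torus Parameters}\label{se:main}

Fix $L\in\M_2(\ZZ)$. We extend $\delta_L$ to $B\otimes\Omega_\theta$ by
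letting the torus rotate the sphere through
$z_j\mapsto u_j\tau_j^*\otimes z_j$. The resulting coaction
$\widehat\delta_L$ is the grading
$$
\deg_L(at^g\otimes\omega):=g+L|a|+(L-1)|\omega| ,
$$
or equivalently, in a form which includes the denominators,
\begin{equation}\label{deg}
\deg_L\big(\phi(\xi)t^g\big)=g+L|\xi| .
\end{equation}
We grade $C_L$ by $|\iota_L(a)|:=(1-\tr L+L)|a|$.

\begin{lem}\label{le:beta}
The formula $\beta_L(c\otimes\omega):=c\,t^{(1-L)|\omega|}\otimes\omega$
defines a $*$-isomorphism from $C_L\utimes\Omega_\theta$ onto the
coinvariants of $\widehat\delta_L$. It commutes with $\D$ and $\star$.
\end{lem}

\begin{proof}
It is a $*$-algebra map on each factor. By Eq.~\eqref{cross}, moving
$t^{(1-L)|\omega|}$ to the right past $\iota_L(a)$ produces the square
of $F((1-L)|\omega|,|a|)$. By Eq.~\eqref{trace} this number equals
$F(|\omega|,|\iota_L(a)|)$, so the relations \eqref{braid} are
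respected. Up to a phase, $\beta_L$ sends $\iota_L(a)\otimes\omega$ to
$at^g\otimes\omega$, for the unique $g$ which makes $\deg_L$ vanish.
Hence it is a bijection onto the coinvariants. As before, $\D$ and
$\star$ preserve degrees.
\end{proof}

The denominators $\phi(\gamma_gD)$ are coinvariant by Eq.~\eqref{deg}.
We invert their preimages in $C_L\utimes\Omega_\theta$, and the lemma
continues to hold. The map $\beta_L$ restricts to the inclusion
$C_L\subset B$ on the parameters, and it carries braided families over
$C_L$ to ordinary families over $B$. For $L=0$ it is the map by which
\cite[\S8.2]{bl} turns a braided family into an ordinary one.

\begin{thm}\label{th:main}
Let $(P,\sfh)$ be an invariant classical family of instantons
parameterised by $R$, with weights $(w,w)$, and let $\wt\n$ be its
quantisation. For every $L\in\M_2(\ZZ)$ the following hold, with
$U:=\diag(t^{Lw_i})$.
\begin{enumerate}
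\item The coaction $\widehat\delta_L$ is a gauge transformation:
$$
\widehat\delta_L(\wt P)=(U\otimes1)(1\otimes\wt P)(U\otimes1)^*,
$$
and likewise for $\wt\sfh$.
\item There is a braided family of instantons $\n_L$, parameterised by
$C_L$, whose image under $\beta_L$ is gauge equivalent to $\wt\n$ by
means of $U$. In particular, all the families $\n_L$ become gauge
equivalent over $B$.
\item If $\tr L=1$, then $C_L$ is the commutative algebra $R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Eq.~\eqref{deg}, the entries $\wt P_{il}$ and $\wt\sfh_{il}$ have
$\deg_L$ equal to $Lw_i-Lw_l$, which is (1). It follows that
$U^*\wt PU$ and $U^*\wt\sfh^{\pm1}U$ have coinvariant entries. By
Lemma~\ref{le:beta} we may define $\n_L$ by
$$
P_L:=\beta_L^{-1}(U^*\wt PU),\qquad \sfh_L:=U^*\wt\sfh U .
$$
Its curvature is $\beta_L^{-1}(U^*\wt P(\D\wt P)^2U)$, which is
anti-self-dual. This proves (2), and (3) is Proposition~\ref{pr:coinv}.
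\end{proof}

\begin{rem}
Give the $i$th basis vector of the free module the degree $-Lw_i$. The
module of $\wt\n$ is then graded, and $U\beta_L$ identifies $\n_L$ with
its degree zero part. So $\n_L$ is the family of coinvariant sections.
It is unique up to gauge equivalence among the braided families which
induce $\wt\n$ together with this grading.
\end{rem}

\begin{rem}\label{re:slip}
Assertion (1) is stated in \cite[Props.~7.7, 8.9]{bl} with
$\delta_L\otimes\id$ in place of $\widehat\delta_L$. In the proof of
Prop.~7.7 there, the coaction produces a factor
$u_\alpha^*\tau_\alpha u_\beta\tau_\beta^*$ which depends on the
summation indices and is not produced by the diagonal unitary. It is a
rotation of the sphere, and $\widehat\delta_L$ cancels it. The two
coactions agree only for $L=1$. In that case $C_L$ is trivially graded
and $\n_L$ is an ordinary family, but its parameter algebra is
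$R_{-\theta}$.
\end{rem}

\section{Parameter Spaces in Charge One}\label{se:one}

Let $R=\A(\SL(2,\HH))$, generated by the entries of the defining
$4\times4$ matrix $A$, with $|A_{il}|=e_i-e_l$. Then $B$ is the algebra
$\B(\SL_\theta(2,\HH))\rtimes H$ of \cite{bl}. In $2\times2$ blocks,
$$
m:=A^*A=\begin{pmatrix}m_{11}&G\\G^*&m_{33}\end{pmatrix},\qquad
G=\begin{pmatrix}m_{13}&m_{14}\\-m_{14}^*&m_{13}^*\end{pmatrix}.
$$
Since $m$ is positive with determinant one, we have
\begin{equation}\label{quadric}
m_{11}m_{33}-m_{13}^*m_{13}-m_{14}^*m_{14}=1,\qquad
m^{-1}=\begin{pmatrix}m_{33}&-G\\-G^*&m_{11}\end{pmatrix}.
\end{equation}
The matrix $V=A\sfu$ is a column of quaternions, so Eq.~\eqref{monad}
holds with $M=A$ and $k=1$. By Eq.~\eqref{V}, the resulting $\wt\n$ is
the family of \cite[\S6.4]{bl}. Let $R'\subset R$ be generated by the
entries of $m$, and put $B':=R'_\theta\rtimes H$.

\begin{prop}\label{pr:sp}
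The algebra $B'$ is the algebra of coinvariants of $B$ for the twisted
left coaction of $\Sp(2)$. The family $\wt\n$ is gauge equivalent to
one induced from an ordinary family $\wt\n'$ parameterised by $B'$.
\end{prop}

\begin{proof}
The coaction leaves the factor $H$ alone. On $R$ it is the classical
coaction followed by the bijection
$a\otimes b\mapsto F(|a|,|b|)^{-1}a\otimes b$, which fixes every
$1\otimes b$. So the coinvariants are $R^{\Sp(2)}\otimes H$. By
averaging, an element of $R^{\Sp(2)}$ lifts to an invariant polynomial
on $\M_2(\HH)$, that is, to an $\Sp(4,\C)$-invariant polynomial in four
vectors of $\C^4$. Such polynomials are generated by the symplectic
products of the vectors \cite[Ch.~VI]{weyl}. These are the entries of
$A^{\textrm t}JA=Jm$, where $J$ is the matrix of the symplectic form.
Hence $R^{\Sp(2)}=R'$.

The gauge transformation $U=(A^*)^{-1}$ takes $(P,1)$ to
$$
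(P',\sfh'):=(1-\rho^{-2}m\,\qp,\;m^{-1}),\qquad
\rho^2=\tfrac12\tr(m\,\qp),
$$
which is an invariant family parameterised by $R'$. All these matrices
have weights $(e,e)$. By Eq.~\eqref{tilde}, $\wt U$ is a gauge
equivalence between $\wt\n$ and the quantisation $\wt\n'$ of
$(P',\sfh')$.
\end{proof}

If a self-adjoint projection is preferred to the pair $(P',\sfh')$, one
adjoins the degree zero function $s=(m_{11}+m_{33}+2)^{-1/2}$ and
conjugates by $m^{1/2}=s(1+m)$. Applying Theorem~\ref{th:main} to
$(P',\sfh')$ gives the following.

\begin{thm}\label{th:one}
For every $L$, the charge one family $\wt\n$ is gauge equivalent to the
image of a braided family of instantons parameterised by
$R'_{(1-\tr L)\theta}$. If $\tr L=1$, the parameter algebra is the
classical coordinate algebra of $\Sp(2)\backslash\SL(2,\HH)$, a sheet
of the hyperboloid \eqref{quadric}. \qed
\end{thm}

\begin{example}
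Put $c_1=\iota_L(m_{13})$, $c_2=\iota_L(m_{14})$ and
$\lambda=e^{2\pi\ii\theta}$. Since $|m_{13}|=(1,-1)$ and
$|m_{14}|=(1,1)$, Proposition~\ref{pr:coinv} gives
\begin{equation}\label{c}
c_1c_2=\lambda^{1-\tr L}\,c_2c_1 .
\end{equation}
For $L=1$ this is a noncommutative hyperboloid of the kind found in
\cite{lprs}. For $L=\diag(r_1,r_2)$ it is commutative when $r_1+r_2=1$.
This is the condition of \cite[\S8.3]{bl}; the condition $r_2=r_1+1$
printed in \cite[Ex.~7.14]{bl} agrees with it at $(r_1,r_2)=(0,1)$.
\end{example}

\section{Parameter Spaces in Higher Charge}\label{se:higher}

Let $R_k$ be the coordinate algebra of the classical self-conjugate
monads. It is the commutative $*$-algebra generated by the entries of
four $(2k+2)\times k$ matrices $M^j$, with $|M^j_{il}|=-e_j$, subject
to the homogeneous relations which express Eq.~\eqref{monad}. Its twist
is the algebra $\B({\sf M}_{\theta;k})$ of \cite[\S8.2]{bl}. We apply
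\S\ref{se:adhm} with $w=0$. By Eq.~\eqref{V}, $\wt\n$ is the charge $k$
family considered there, and Theorem~\ref{th:main} applies with $U=1$.

\begin{thm}\label{th:higher}
For all $k\geq1$ and all $L$, the charge $k$ family $\wt\n$ is fixed by
$\widehat\delta_L$. It is the image under $\beta_L$ of a braided family
of instantons parameterised by $C_L\simeq(R_k)_{(1-\tr L)\theta}$, the
$*$-algebra generated by the entries of the matrices $M^ju_j$. If
$\tr L=1$, this is the classical monad algebra $R_k$. \qed
\end{thm}

\begin{example}
Take $L=\diag(1,0)$, so that $u=(\tau_1,\tau_2,1,1)$. The mechanism is
visible in the identity
$$
\sum_jM^j\tau_j\otimes z_j
=\sum_j(M^ju_j\otimes1)\,(u_j^*\tau_j\otimes z_j).
$$
The entries of the $M^ju_j$ commute with each other, and the elements
$u_j^*\tau_j\otimes z_j$ generate a copy of $\A(S^7_\theta)$. The
noncommutativity has moved to the phases with which the first two
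matrices pass the last two coordinates.
\end{example}

\appendix

\section{An Obstruction for Ordinary Families}

In this appendix we show that `braided' cannot be replaced by
`ordinary' in Theorem~\ref{th:one}, whatever commutative algebra is
used. The notation is that of \S\ref{se:one}.

We use only Taylor expansions at the pole
$\qp=\diag(1,1,0,0)$. Families and gauge transformations may therefore
involve any denominators which are invertible at that point. The
denominators of $\wt\n$ all take the central value $m_{11}$ there.

\begin{prop}\label{pr:no}
Let $\theta$ be irrational and let $B^+$ be any algebra containing
$B[m_{11}^{-1}]$. Over $B^+$, the charge one family $\wt\n$ is not gauge
equivalent to a family induced from an ordinary family with commutative
parameter algebra.
\end{prop}

\begin{proof}
We first attach gauge invariants to any ordinary family. Use the
stereographic coordinates $y_1=\qp_{31}/\qp_{11}$ and
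$y_2=\qp_{41}/\qp_{11}$, of degrees $-|m_{13}|$ and $-|m_{14}|$. For
$i=1,2$, let $\Sigma_i$ be the plane with coordinate $\zeta=y_i$ on
which the other coordinate vanishes. The degrees of forms on $\Sigma_i$
lie on a line, on which $F$ is trivial. Restriction is therefore a map
of differential algebras from $\Omega_\theta$ to the classical forms
with coefficients in $\C[[\zeta,\bar\zeta]]$. An ordinary family
parameterised by $C$ thus restricts to a connection
$(\n_\zeta,\n_{\bar\zeta})$ on a projective
$C[[\zeta,\bar\zeta]]$-module. Put
$$
K_i:=[\n_\zeta,\n_{\bar\zeta}],\qquad
X_i:=[\n_\zeta,K_i^2]\big|_{\zeta=0}.
$$
Both $X_1$ and $X_2$ are endomorphisms of the same projective
$C$-module, the fibre at the pole. They are compatible with extension
of parameters, and a gauge equivalence conjugates them simultaneously.

Next we compute the classical curvature. Put
$$
y:=\begin{pmatrix}y_1&-\bar y_2\\y_2&\bar y_1\end{pmatrix},\qquad
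v:=(A^*)^{-1}\begin{pmatrix}-y^*\\1\end{pmatrix},\qquad
\nu:=m_{33}\,y+G^* .
$$
The columns of $v$ are a frame for the image of $P$. By
Eq.~\eqref{quadric}, $v^*\D v=\nu\,\D y^*$ and $v^*v$ is the scalar
$$
f=m_{11}+2\,\mathrm{Re}(m_{13}y_1+m_{14}y_2)+m_{33}(|y_1|^2+|y_2|^2).
$$
Since $\D f=\nu\,\D y^*+\D y\,\nu^*$ and $\nu^*\nu=m_{33}f-1$, the
connection form $f^{-1}\nu\,\D y^*$ has curvature
$f^{-2}\,\D y\wedge\D y^*$. On $\Sigma_i$ this is
$\pm f^{-2}\diag(1,-1)\,\D\zeta\wedge\D\bar\zeta$. Classically we
therefore have $K_i^2=f^{-4}P$, with covariant derivative
$P\,\D(K_i^2)P=-4f^{-5}\D f\,P$.

The map $\phi$ is compatible with restriction to $\Sigma_i$, and $f$
and $\D\zeta\wedge\D\bar\zeta$ have degree zero. Applying
Eq.~\eqref{tilde} and taking the coefficient of $\D\zeta$ at the pole,
we find for $\wt\n$ that
$$
X_i=-4\,m_{11}^{-5}\,c_i\,\wt P(0),\qquad
c_1=\iota_1(m_{13}),\quad c_2=\iota_1(m_{14}).
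$$
By Eq.~\eqref{cross}, the $c_i$ commute with $R_\theta$ and hence with
the entries of $\wt P(0)$. Eq.~\eqref{c} with $L=1$ now gives
\begin{equation}\label{X}
X_2X_1=\lambda\,X_1X_2 .
\end{equation}
Moreover $X_1X_2$ is not nilpotent. Indeed $\tr\wt P(0)=2$, so the sum
of the diagonal entries of $(X_1X_2)^n$ is a non-zero multiple of
$m_{11}^{-10n}\,\iota_1\big((m_{13}m_{14})^n\big)\neq0$.

Finally, suppose that $\wt\n$ is equivalent to a family induced from a
commutative algebra $C$. Replace $C$ by its image in $B^+$ and adjoin
the inverses of the values at the pole of any denominators of that
family. This leaves $C$ commutative. The invariants of that family are
matrices $Y_1,Y_2\in\M_N(C)$ which obey Eq.~\eqref{X} and whose product
$Y=Y_1Y_2$ is not nilpotent. But for $n\geq1$,
$$
\tr Y^n=\tr(Y_2Y_1)^n=\lambda^n\tr Y^n,
$$
so $\tr Y^n=0$ because $\lambda^n\neq1$. Newton's identities and the
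Cayley--Hamilton theorem give $Y^N=0$, a contradiction.
\end{proof}

\begin{rem}
By Proposition~\ref{pr:sp} the same conclusion holds for $\wt\n'$. So
\cite[Prop.~7.10]{bl} fails, for irrational $\theta$, for every $u$ with
commutative coinvariants. Two weaker notions of equivalence are
mentioned in \cite[\S6.2]{bl}, and neither repairs it. Conjugating
projections by a unitary which varies over the sphere compares the
bundles but not their connections. Comparing families after arbitrary,
non-injective, maps of parameter algebras makes the assertion empty,
since the counit takes $\wt\n$ to the basic instanton.
\end{rem}

\begin{thebibliography}{99}

\bibitem{at} M.F. Atiyah, \emph{Geometry of Yang--Mills Fields},
Scuola Normale Superiore, Pisa, 1979.

\bibitem{adhm} M.F. Atiyah, N.J. Hitchin, V.G. Drinfel'd, Yu.I. Manin,
Construction of instantons, \emph{Phys. Lett. A} 65 (1978), 185--187.

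\bibitem{br} S. Brain, The noncommutative topology of anti-self-dual
gauge fields, arXiv:1303.1835.

\bibitem{bl0} S. Brain, G. Landi, Families of monads and instantons
from a noncommutative ADHM construction, arXiv:0901.0772.

\bibitem{bl} S. Brain, G. Landi, Moduli spaces of noncommutative
instantons: gauging away noncommutative parameters, \emph{Q. J. Math.}
63 (2012), 41--86. Numbering refers to arXiv:0909.4402v2.

\bibitem{blvs} S. Brain, G. Landi, W.D. van Suijlekom, Moduli spaces of
instantons on toric noncommutative manifolds, arXiv:1204.2148.

\bibitem{bvs} S. Brain, W.D. van Suijlekom, The ADHM construction of
instantons on noncommutative spaces, arXiv:1008.4517.

\bibitem{cdv} A. Connes, M. Dubois-Violette, Noncommutative
finite-dimensional manifolds I. Spherical manifolds and related
examples, \emph{Commun. Math. Phys.} 230 (2002), 539--579.

\bibitem{cl} A. Connes, G. Landi, Noncommutative manifolds, the
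instanton algebra and isospectral deformations, \emph{Commun. Math.
Phys.} 221 (2001), 141--159.

\bibitem{ka} P. Kasprzak, Rieffel deformation via crossed products,
arXiv:math/0606333.

\bibitem{lprs} G. Landi, C. Pagani, C. Reina, W.D. van Suijlekom,
Noncommutative families of instantons, arXiv:0710.0721.

\bibitem{lvs} G. Landi, W.D. van Suijlekom, Principal fibrations from
noncommutative spheres, \emph{Commun. Math. Phys.} 260 (2005), 203--225.

\bibitem{ma} S. Majid, \emph{Foundations of Quantum Group Theory},
Cambridge University Press, 1995.

\bibitem{weyl} H. Weyl, \emph{The Classical Groups}, Princeton
University Press, 1939.

\end{thebibliography}

\end{document}
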